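\documentclass[12pt,a4paper]{amsart}
\usepackage{amssymb,amsmath,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rmk}[thm]{Remark}
\numberwithin{equation}{section}

\def\Z{{\mathbb Z}}
\def\Q{{\mathbb Q}}
\def\R{{\mathbb R}}
\def\C{{\mathbb C}}
\def\P{{\mathbb P}}
\def\T{{\mathbb T}}
\def\cC{{\mathcal C}}
\def\cD{{\mathcal D}}
\def\cH{{\mathcal H}}
\def\cO{{\mathcal O}}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Log}{Log}
\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\vol}{vol}

\title[Self-maps on non-Moishezon surfaces]{Non-invertible self-maps on non-Moishezon normal surfaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We classify the normal compact complex surfaces that are not Moishezon and carry a holomorphic, or merely meromorphic, self-map of degree at least two.
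Such a meromorphic map becomes holomorphic on a normal model, except on parabolic Inoue surfaces, where it never does.
We also show that the entropy of an endomorphism of a non-K\"ahler surface is the logarithm of its degree.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

By a surface we mean an irreducible normal compact complex space of dimension two.
An endomorphism is a surjective holomorphic self-map, and meromorphic self-maps are assumed to be dominant.
Such a map is called non-invertible if its topological degree is at least two.
The smooth surfaces with a non-invertible endomorphism were classified in \cite{nak02, FN}.
A singular Moishezon surface with such an endomorphism is projective, and its structure is determined in \cite{nakA, nakB, nakC} unless it is a log del Pezzo surface of Picard number one.
Here we solve the classification problem for all surfaces that are not Moishezon, with arbitrary singularities, and we do so for meromorphic self-maps as well.

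Three classes of surfaces in the answer need a name.

\begin{defn}\
\begin{enumerate}
\item A Q-torus is the quotient of a two dimensional complex torus by a finite group acting freely outside a finite set.
\item An Inoue surface without curves is admissible if, in the notation of \cite{inoue}, it is $S_M$, $S^{(-)}_{N,p,q,r}$, or $S^{(+)}_{N,p,q,r;t}$ with $t\in\Q\cdot(a_1b_2-a_2b_1)$. Here $(a_1,a_2)$ and $(b_1,b_2)$ are the eigenvectors of $N$ used in the construction.
\item A surface is of Inoue--Hirzebruch type if it is obtained from an Inoue--Hirzebruch surface (that is, a hyperbolic or half Inoue surface) by successively blowing up nodes of the cycles of curves, and then contracting a set of curves. Either operation may be trivial.
\end{enumerate}
\end{defn}

Our main results are the next two theorems.

\begin{thm}\label{thm:hol}
Let $X$ be a surface which is not Moishezon.
Then $X$ has a non-invertible endomorphism if and only if it is one of the following:
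\begin{enumerate}
\item a Q-torus;
\item a primary or secondary Kodaira surface;
\item a Hopf surface with at least two curves;
\item an admissible Inoue surface without curves;
\item a surface of Inoue--Hirzebruch type.
\end{enumerate}
\end{thm}

\begin{thm}\label{thm:mer}
Let $X$ be a surface which is not Moishezon, and let $f\colon X\dashrightarrow X$ be a non-invertible meromorphic self-map.
Then exactly one of the following holds:
\begin{enumerate}
\item $f$ is bimeromorphically conjugate to an endomorphism of a surface listed in Theorem \ref{thm:hol};
\item $X$ is bimeromorphic to a parabolic Inoue surface. In this case, $\deg f$ is a fourth power, and no iterate of $f$ is holomorphic on any bimeromorphic model of $X$.
\end{enumerate}
Conversely, every parabolic Inoue surface has a meromorphic self-map of degree $m^4$ for each $m\geq2$.
\end{thm}

With the classification at hand, we can compute the topological entropy.

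\begin{thm}\label{thm:ent}
Let $X$ be a surface which is not bimeromorphic to a K\"ahler surface.
Then $h_{\rm top}(f)=\log\deg f$ for every endomorphism $f$ of $X$.
\end{thm}

\begin{rmk}
The smooth case of Theorem \ref{thm:hol} is the subject of Fujimoto--Nakayama \cite{FN}.
Their list contains the blow-ups at nodes of Inoue surfaces with curves.
By Theorem \ref{thm:mer}(2), the parabolic ones have to be excluded from it.
We rely on \cite{FN} only for surfaces without rational curves.
Singular K3 surfaces without curves were treated by H\"oring--Peternell \cite{HP}, and we use their result.
What is new is the treatment of singular surfaces and meromorphic maps in algebraic dimension one and in class VII.
\end{rmk}

\begin{rmk}
A proof of the global spherical shell conjecture has recently been announced \cite{gss}.
Our arguments do not depend on it.
\end{rmk}

\begin{rmk}
Let $\rho$ be the spectral radius of $f^*$ on $H^*(X,\R)$, where $X$ is smooth.
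Then $\log\deg f\leq\log\rho\leq h_{\rm top}(f)$ by \cite{yomdin}.
So Theorem \ref{thm:ent} extends the Gromov--Yomdin formula $h_{\rm top}(f)=\log\rho$ from K\"ahler surfaces to all smooth compact complex surfaces.
See \cite{gromov} for standard Hopf manifolds and \cite{cantat} for automorphisms.
\end{rmk}

\section{Notation and Terminology}

Curves are compact, reduced and irreducible. A curve is rational if its normalization is $\P^1$.
A model of $X$ is a surface with a bimeromorphic map to $X$.
A meromorphic self-map of $X$ induces one on each model, and we denote it by the same letter.
A finite surjection of surfaces is quasi-\'etale if it is \'etale outside a finite set.
We say that $V$ is totally invariant under $f$ when $f^{-1}(V)=V$.

\begin{itemize}
\item[$a(X)$] The algebraic dimension of $X$. It is $2$ exactly when $X$ is Moishezon.
\item[$R_q$] The Jacobian divisor of a surjective holomorphic map $q\colon\Gamma\to S$ of smooth surfaces, so that $K_\Gamma=q^*K_S+R_q$.
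\item[$\equiv$] Equality of classes in $H^2(S,\R)$.
\item[$\cD(X)$] The set of prime divisors over $X$, that is, curves on models of $X$ up to strict transform.
\item[$\cC(X)$] The subset of $\cD(X)$ consisting of the curves on $X$.
\end{itemize}

\section{Preliminaries}

\subsection{}\label{ss:surf}

We use the following facts from \cite{BHPV} without further comment.
A finite set of curves on a smooth surface can be contracted if its intersection matrix is negative definite.
Conversely, the curves contracted by a generically finite holomorphic map have negative definite intersection matrix.
A meromorphic map from a two dimensional manifold to a space without rational curves is holomorphic.
If $a(X)=0$, then $\cC(X)$ is finite.
If $S$ is smooth and $a(S)=1$, then the algebraic reduction of $S$ is an elliptic fibration, and every curve lies in a fiber.

A minimal smooth surface $S$ with $a(S)\leq1$ is a torus, a K3 surface, a Kodaira surface, a properly elliptic surface, or a surface of class VII (that is, $b_1=1$ and $\kappa=-\infty$).
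In class VII, the intersection form on $H^2(S,\R)$ is negative definite and $H^1(S,\C)\simeq H^1(S,\cO_S)$. In particular, line bundles with $c_1=0$ are flat.
A minimal surface of class VII is a Hopf surface if $a(S)=1$, or if $b_2(S)=0$ and $S$ has a curve.
Tori, Kodaira surfaces and Hopf surfaces have no rational curves.

\begin{thm}\label{thm:VII}
Let $S$ be a minimal surface of class VII with $n=b_2(S)>0$.
\begin{enumerate}
\item \textup{(\cite{enoki})} If $S$ has a non-zero divisor with self-intersection $0$, then $S$ is an Enoki surface. It has a cycle $\Theta$ of rational curves with $\Theta\equiv0$, and $S\setminus\Theta$ is an affine line bundle of degree $-n$ over an elliptic curve.
\item \textup{(\cite{dl06})} If $H^0(S,K_S^{-k}\otimes F)\neq0$ for some $k>0$ and some flat line bundle $F$, then $S$ has a global spherical shell.
\item \textup{(\cite{dl84, nakamura})} If $S$ has a global spherical shell, then it has exactly $n$ rational curves. It is an Enoki surface, an Inoue--Hirzebruch surface, or an intermediate surface. In the second case, the curves form one or two disjoint cycles with negative definite intersection matrix. In the third case, they form a cycle with at least one tree attached.
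\end{enumerate}
\end{thm}

An Enoki surface is a parabolic Inoue surface if the affine bundle has a section.
We need the toric descriptions of these and of Inoue--Hirzebruch surfaces (\cite[Chapter 4]{oda}, \cite{dl88}).
Let $N=\Z^2$ and $\T=N\otimes\C^*$, and write $\T_\Sigma$ for the toric surface of a possibly infinite fan $\Sigma$.

A parabolic Inoue surface is of the form
\begin{equation}\label{eq:par}
S=\T_\Sigma/\langle\gamma\rangle,\qquad \gamma(z,w)=(\alpha z,z^nw),\qquad 0<|\alpha|<1.
\end{equation}
Here $\Sigma$ consists of the cones spanned by $(1,j)$ and $(1,j+1)$ for $j\in\Z$, their faces, and the ray through $(0,1)$.
The last ray gives the section $E_0=\C^*/\langle\alpha\rangle$.

An Inoue--Hirzebruch surface comes from a matrix $A\in GL_2(\Z)$ with eigenvalues $\lambda>1$ and $\lambda'=\pm\lambda^{-1}$, and corresponding eigenvectors $v,v'$.
Put $\Pi=\R_{>0}v+\R v'$ and $\Log=-\log|\cdot|\colon\T\to\R^2$. Then
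\begin{equation}\label{eq:IH}
S=U_\Sigma/\langle A\rangle,\qquad U_\Sigma=\Log^{-1}(\Pi)\cup(\T_\Sigma\setminus\T),
\end{equation}
for an $A$-invariant fan $\Sigma$ with support $(\Pi\setminus\R v)\cup\{0\}$.
The curves on $S$ are the images of the toric curves, and blow-ups of nodes correspond to $A$-invariant subdivisions of $\Sigma$.

\subsection{}

We quote three results on endomorphisms.

\begin{thm}[\cite{FN}]\label{thm:FN}
A smooth non-algebraic surface without rational curves has a non-invertible endomorphism if and only if it is a torus or is as in \textup{(2), (3)} or \textup{(4)} of Theorem \ref{thm:hol}.
\end{thm}

\begin{thm}[{\cite[Lemma 2.18, Proposition 2.21]{HP}}]\label{thm:HP}
Let $S$ be a K3 surface with $a(S)=0$. Then there is a contraction $S\to Z$ of all its curves. If $Z$ has a non-invertible endomorphism, then $Z$ is a Q-torus.
\end{thm}

\begin{thm}[\cite{wahl, favre, nak23}]\label{thm:wahl}
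A normal surface singularity with a finite endomorphism of degree at least two is log canonical.
\end{thm}

Let $h\colon Y\dashrightarrow X$ be a dominant meromorphic map of surfaces.
Each $E\in\cD(Y)$ dominates a unique $h(E)\in\cD(X)$.
Indeed, if $E$ is mapped to a point of a smooth model of $X$, then blowing up this point lowers the order of the Jacobian of $h$ along $E$, and this can be repeated only finitely often.
The resulting map $h\colon\cD(Y)\to\cD(X)$ is surjective and compatible with composition.

We often use the following observation.
If $f$ is a surjective self-map of a set and $V$ is a finite subset with $f^{-1}(V)\subset V$, then $f^{-1}(V)=V$ and $f$ permutes $V$.
So each element of $V$ is totally invariant under an iterate of $f$.

\begin{lem}\label{lem:crit}
If $h^{-1}(\cC(X))\subset\cC(Y)$, then $h$ is holomorphic.
Moreover, $h$ is holomorphic and finite if and only if $h^{-1}(\cC(X))=\cC(Y)$.
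\end{lem}
\begin{proof}
Let $\Gamma$ be the normalized graph of $h$.
A curve in a fiber of $\Gamma\to Y$ is mapped onto a curve on $X$.
Under the first assumption there is no such curve, so $\Gamma\simeq Y$ by normality.
Conversely, the inclusion holds for every holomorphic map, and it is an equality exactly when no curve is contracted.
\end{proof}

\begin{lem}\label{lem:finite}
Every endomorphism $f$ of a surface $X$ is finite.
\end{lem}
\begin{proof}
For a resolution $\nu\colon\widetilde X\to X$, let $V_\nu\subset H^2(\widetilde X,\R)$ be the orthogonal complement of the exceptional curves.
Its dimension does not depend on $\nu$.
Choose a resolution $\nu'\colon\Gamma\to X$ and a holomorphic map $q\colon\Gamma\to\widetilde X$ with $\nu q=f\nu'$.
Then $q^*$ is injective, and $q^*V_\nu$ is orthogonal to all curves contracted by $f\nu'$.
These curves have linearly independent classes and include the $\nu'$-exceptional ones.
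If $f$ contracted a curve, we would get $\dim V_\nu<\dim V_{\nu'}$.
\end{proof}

The last two lemmas compare models on which a given map is holomorphic.
As in \cite[Section 6]{MY}, exceptional curves are ruled out by the absence of totally invariant points.

\begin{lem}\label{lem:compare}
Let $f$ be a meromorphic self-map which is holomorphic on two models $X$ and $Z$.
If a curve $E$ on $X$ is mapped to a point $z\in Z$, then $z$ is totally invariant under an iterate of $f$.
\end{lem}
\begin{proof}
The finite set $\cC(X)\setminus\cC(Z)$ is totally invariant by Lemmas \ref{lem:crit} and \ref{lem:finite}.
Passing to an iterate, we may assume $f^{-1}(E)=\{E\}$ in $\cD(X)$.

Let $z'\in f^{-1}(z)$.
Choose connected neighborhoods $U'$ of $z'$ and $U$ of $z$ such that $f\colon U'\to U$ is finite and surjective, and $z'$ is the only preimage of $z$ in $U'$.
Take a resolution $Z_1\to Z$ on which $E$ is a curve, and a resolution $Z_2\to Z$ such that $f$ lifts to a holomorphic map $Z_2\to Z_1$.
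The part of $Z_2$ over $U'$ is mapped to the part of $Z_1$ over $U$ properly and with dense image, hence surjectively.
So some curve over $z'$ is mapped onto $E$.
This curve must be $E$, and hence $z'=z$.
\end{proof}

\begin{lem}\label{lem:unique}
Let $Z$ be as in one of \textup{(1)--(4)} of Theorem \ref{thm:hol}, and let $f$ be a non-invertible endomorphism of $Z$.
If $f$ is holomorphic on a model $X$ of $Z$, then $X\simeq Z$.
\end{lem}
\begin{proof}
We first show that $f$ has no totally invariant point.
In cases (1) and (2), there is a nowhere vanishing pluricanonical form on the smooth locus.
Its pull-back is a constant multiple of it, so $f$ is quasi-\'etale.
The same holds in case (4), since there are no curves.
At a totally invariant point, the local fundamental group would be isomorphic to a subgroup of index $\deg f$ in itself.
This is impossible, since the group is finite.

In case (3), $f^*$ acts on $H^1(Z,\Z)\simeq\Z$ by an integer $m\neq0$.
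If $|m|\geq2$, then $f$ factors through a connected \'etale cover of degree $|m|$, so every point has at least two preimages.
Suppose $|m|=1$.
Since $b_2(Z)=0$, some power $K_Z^k$ is given by a character of $H_1(Z,\Z)/{\rm torsion}$, and so it is fixed by $(f^2)^*$.
Then $kR_{f^2}\sim0$, so $f$ is \'etale, and again every point has at least two preimages.

The same applies to the iterates of $f$, so $\cC(X)\subset\cC(Z)$ by Lemma \ref{lem:compare}.
By Lemma \ref{lem:crit}, $Z\dashrightarrow X$ is holomorphic.
It contracts no curve, because $Z$ is finitely covered by a smooth surface without curves of negative self-intersection.
Hence it is an isomorphism.
\end{proof}

\section{Self-maps on surfaces of algebraic dimension one}

\begin{prop}\label{prop:a1}
Let $S$ be a minimal smooth surface with $a(S)=1$, and let $f$ be a non-invertible meromorphic self-map of $S$.
Then $S$ is a Kodaira surface or a Hopf surface, or $f$ is holomorphic on a model of $S$ which is a Q-torus.
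\end{prop}
\begin{proof}
Let $\pi\colon S\to C$ be the algebraic reduction.
There is an endomorphism $g$ of $C$ with $\pi f=g\pi$.
For general $t\in C$, the map $S_t\to S_{g(t)}$ between the fibers is an isogeny up to translation.

{\bf Step 1}.
We show that no iterate of $g$ is the identity (cf.\ \cite[Theorem 1.1]{HP}).
Otherwise we may assume that $g$ is the identity.
Then $f$ acts on a general fiber with degree at least two, so it has a fixed point there.
The intersection of the graph of $f$ with the diagonal is thus a proper analytic subset of $S$ that meets every general fiber.
It contains a curve dominating $C$, contrary to $a(S)=1$.

{\bf Step 2}.
We show that the $j$-invariant of the fibers is constant.
Suppose not, and let $\eta$ be the pull-back of the Poincar\'e area form by the multivalued period map.
This is a well-defined form on a Zariski open subset of $C$.
Its total mass is finite and positive, since the modular curve has finite area.
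The periods of $S_t$ and $S_{g(t)}$ are related by a locally constant element of $GL_2^+(\Q)$.
Hence $g^*\eta=\eta$, and integration gives $\deg g=1$.

Let $C^\flat\subset C$ be the largest open set to which $\eta$ extends as a smooth positive form.
It is $g$-invariant, has finite complement, and carries a conformal metric of curvature $-1$.
By the Ahlfors--Schwarz lemma it is hyperbolic, so $\Aut(C^\flat)$ is finite.
This contradicts Step 1.
Therefore all smooth fibers are isomorphic to one elliptic curve $E$.

{\bf Step 3}.
We construct a model $Z$ on which $f$ is holomorphic.
Let $\Delta$ be a small disc around $c\in C$.
By stable reduction \cite[III.10, V.10]{BHPV}, there is a cyclic cover $\Delta'\to\Delta$, branched at most at $c$, such that the pull-back of $S$ is bimeromorphic over $\Delta'$ to $E\times\Delta'$.
Take one of minimal degree, and let $G$ be its Galois group.
As $E\times\Delta'$ has no rational curves, $G$ acts on it holomorphically.

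The action of $G$ on the central fiber is faithful.
Indeed, its kernel $G_0$ acts by reflections along this fiber.
So $(E\times\Delta')/G_0\to\Delta'/G_0$ is a smooth family with all fibers isomorphic to $E$.
It is locally trivial by the Fischer--Grauert theorem, and minimality gives $G_0=1$.

For each singular or multiple fiber, replace $\pi^{-1}(\Delta)$ by $(E\times\Delta')/G$.
This gives a model $Z\to C$ of $S$.
Let $\Delta_1$ and $\Delta_2$ be discs around $c$ and $g(c)$ with $g(\Delta_1)\subset\Delta_2$.
After a further cyclic cover $\Delta''\to\Delta_1'$, the map $g$ lifts to $\Delta''\to\Delta_2'$.
Then $f$ lifts to a meromorphic map $E\times\Delta''\dashrightarrow E\times\Delta_2'$, which must be holomorphic.
It follows that the graph of $f$ is finite over $Z$, so $f$ is holomorphic on $Z$.

{\bf Step 4}.
We construct a smooth quasi-\'etale cover of $Z$ to which $f$ lifts.
It is a normalized base change, like the covers in \cite[Propositions 4.3, 4.4]{MY}.
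Let $\mu=\Aut(E,0)$.
Consider the pairs $(t,\iota)$, where $Z_t$ is a smooth fiber and $\iota\colon\Aut^0(Z_t)\to E$ is an isomorphism of complex Lie groups.
They form a principal $\mu$-bundle over a Zariski open subset of $C$.
Let $C'\to C$ be its smooth compactification, which may be disconnected, and let $Z'$ be the normalization of $Z\times_CC'$.

In the local description of Step 3, $G$ acts on $\Aut^0(E)$ by a character $\chi\colon G\to\mu$.
Over $\Delta$, each component of $C'$ is $\Delta'/\ker\chi$, and each component of $Z'$ is $(E\times\Delta')/\ker\chi$.
The non-trivial elements of $\ker\chi$ act on the central fiber by non-zero translations.
So $Z'$ is smooth, and each of its fibers is supported on an elliptic curve.
As there are no horizontal curves, $Z'$ has no rational curves.
Also, $Z'\to Z$ is quasi-\'etale, because $G$ acts freely outside a finite set.

For general $t$, the map $f$ induces an isogeny $f_t\colon\Aut^0(Z_t)\to\Aut^0(Z_{g(t)})$.
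Since $\End(E)$ is commutative and discrete, the elements $\iota'f_t\iota^{-1}$ form one $\mu$-orbit in $\End(E)$, which does not depend on $t$.
Fix $\alpha$ in this orbit, and send $(t,\iota)$ to the unique $(g(t),\iota')$ with $\iota'f_t\iota^{-1}=\alpha$.
This defines a lift $g'\colon C'\to C'$ of $g$.
As $\mu$ permutes the components of $C'$ transitively, we may choose $\alpha$ so that $g'$ preserves one of them.
Let $Y$ be the corresponding component of $Z'$.
Then $Y\to Z$ is Galois, and $f\times g'$ induces a non-invertible endomorphism of $Y$.

By Theorem \ref{thm:FN} and $a(Y)=1$, the surface $Y$ is a torus, a Kodaira surface or a Hopf surface.
In the first case, $Z$ is a Q-torus.
In the other cases, $\kappa(S)\leq\kappa(Y)\leq0$.
Moreover $S$ is not K\"ahler, since a smooth surface generically finite over a K\"ahler surface has even $b_1$.
Hence $S$ is a Kodaira surface or a Hopf surface.
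\end{proof}

\begin{rmk}
Singular Q-tori do occur here.
If $T$ is a torus with $a(T)=1$, multiplication by $2$ descends to $T/\pm1$ and has degree $4$ on the base $\P^1$.
Such surfaces have to be excepted in \cite[Proposition 2.22]{HP}, whose proof contains the conclusion of Step 2 for $\deg g\geq2$.
\end{rmk}

\section{Self-maps on class VII surfaces with contractible curves}

\begin{lem}\label{lem:anti}
Let $X$ be a surface with $a(X)=0$ and a non-invertible endomorphism $f$.
Let $\nu\colon\widetilde X\to X$ be a resolution, and assume that $\widetilde X$ is of class VII.
Then there is a $\Q$-divisor $B$ on $\widetilde X$ such that $K_{\widetilde X}+B\equiv0$, and every curve which is not $\nu$-exceptional has coefficient $1$ in $B$.
\end{lem}
\begin{proof}
Give coefficient $1$ to each of the finitely many non-exceptional curves.
Choose the other coefficients so that $P=K_{\widetilde X}+B$ is orthogonal to every exceptional curve.
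Take holomorphic maps $p,q\colon\Gamma\to\widetilde X$ from a smooth surface, such that $p$ is bimeromorphic and $\nu q=f\nu p$.
By the ramification formula,
\[
p^*P-q^*P\equiv M,\qquad M=(R_q-q^*B)-(R_p-p^*B).
\]
Let $E\subset\Gamma$ be the strict transform of a curve on $X$.
Since $f$ is finite, $q(E)$ is a non-exceptional curve.
If $r$ is the ramification index of $q$ along $E$, then the coefficient of $E$ in $M$ is $(r-1-r)-(0-1)=0$.
So $M$ is $\nu p$-exceptional.

Both $p$ and $q$ send each $\nu p$-exceptional curve to a point or to a $\nu$-exceptional curve.
Thus $M$ is orthogonal to all $\nu p$-exceptional curves, and $M=0$.
It follows that $P^2=(\deg f)P^2$, so $P^2=0$.
Since the intersection form is negative definite, $P\equiv0$.
\end{proof}

\begin{prop}\label{prop:IH}
Let $S$ be a minimal surface of class VII with $b_2(S)>0$, whose curves have negative definite intersection matrix.
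Let $D$ be the sum of all the curves, and let $S\to Z$ be the contraction of $D$.
Let $f$ be a non-invertible meromorphic self-map of $S$. Then
\begin{enumerate}
\item $f$ is holomorphic and quasi-\'etale on $Z$;
\item $S$ is an Inoue--Hirzebruch surface, and $f$ restricts to a finite \'etale self-map of $S\setminus D$;
\item every model $X$ on which $f$ is holomorphic is of Inoue--Hirzebruch type.
\end{enumerate}
\end{prop}
\begin{proof}
(1) We have $\cC(Z)=\emptyset$.
So $f$ is holomorphic and finite on $Z$ by Lemma \ref{lem:crit}, and it has no ramification divisor.

(2) Apply Lemma \ref{lem:anti} to $S\to Z$.
For every curve $E$ on $S$, minimality and adjunction give $B\cdot E=-K_S\cdot E\leq0$.
By negative definiteness, $B$ is effective.
For some $k>0$, the line bundle $K_S^k\otimes\cO_S(kB)$ has $c_1=0$, so it is flat.
By Theorem \ref{thm:VII}(2) and (3), $S$ is an Inoue--Hirzebruch surface or an intermediate surface.

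In both cases, each connected component of $D$ contains a cycle.
So the singular points of $Z$ are exactly the points with infinite local fundamental group.
As $f$ is quasi-\'etale, the preimages of singular points are singular.
Hence the singular locus is totally invariant, and $f$ is finite and \'etale on its complement $S\setminus D$.
Moreover, each singular point is totally invariant under an iterate of $f$, so it is log canonical by Theorem \ref{thm:wahl}.
If the exceptional set of the minimal resolution of a log canonical singularity contains a cycle, then it equals that cycle \cite[Theorem 4.7]{KM}.
Therefore $S$ is not intermediate.

(3) By adjunction, $K_S+D$ is orthogonal to every curve.
The curves span $H^2(S,\R)$, so $K_S+D\equiv0$.
Take a resolution $\widetilde X$ of $X$ with a holomorphic bimeromorphic map $\sigma\colon\widetilde X\to S$, and let $B$ be given by Lemma \ref{lem:anti}.
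Both $B$ and $\sigma^*D-R_\sigma$ represent $-K_{\widetilde X}$.
They are equal, since the curves on $\widetilde X$ are contracted on $Z$ and so have independent classes.
Thus every $E\in\cC(X)$ has log discrepancy $0$ with respect to $(S,D)$.

Starting from $S$, blow up the center of $E$ until $E$ appears.
The blow-up of a node is crepant for the reduced total transform of $D$.
A divisor centered at any other point has positive log discrepancy.
So all the centers are nodes.
Doing this for every $E$, we get a sequence $S'\to S$ of blow-ups of nodes with $\cC(X)\subset\cC(S')$.
By Lemma \ref{lem:crit}, $X$ is a contraction of $S'$.
\end{proof}

\section{Self-maps on Enoki surfaces}

\begin{prop}\label{prop:enoki}
Let $S$ be an Enoki surface with a meromorphic self-map $f$ of degree $d\geq2$.
Let $m$ be the integer by which $f^*$ acts on $H^1(S,\Z)\simeq\Z$. Then
\begin{enumerate}
\item $S$ is a parabolic Inoue surface;
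\item $d=m^4$;
\item $f$ is not holomorphic on any model of $S$.
\end{enumerate}
\end{prop}
\begin{proof}
Let $\Theta$ and $n$ be as in Theorem \ref{thm:VII}(1), and put $W=S\setminus\Theta$.
Since $\Theta\equiv0$, every curve not contained in $\Theta$ lies in $W$.
Such a curve is a multisection of the affine bundle, and its fiberwise barycenter is a section.
So either $W$ has no curves, or it is a line bundle of degree $-n$ whose only curve is the zero section $E_0$.

Write $f=qp^{-1}$, where $p,q\colon\Gamma\to S$ are holomorphic, $\Gamma$ is smooth, and $p$ is bimeromorphic.
Consider the connected components of the union of all curves on $\Gamma$.
One of them is $p^{-1}(\Theta)$, and the others are negative definite.
The divisor $q^*\Theta$ is effective, non-zero and numerically trivial.
So its support is a union of components, none of which is negative definite.
Hence $q^{-1}(\Theta)=p^{-1}(\Theta)$.
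As $W$ has no rational curves, $f$ restricts to a proper holomorphic map $W\to W$ of degree $d$.

(1) Suppose that $W$ has no curves.
Then $f|_W$ is finite.
It is \'etale, since its ramification divisor is the restriction of $p_*R_q$.
The projection of $W$ to its base is a homotopy equivalence.
So a connected cover of $W$ of degree $d$ is the pull-back by an isogeny of degree $d$, which is an affine bundle of degree $-nd$.
But the degree of such a bundle is the self-intersection of a generator of $H_2$ of its total space.
We get $n=nd$, which is impossible.

(2) The curve $E_0$ is the only non-rational element of $\cD(S)$, so it is its own unique preimage.
Write $f^*E_0=rE_0$ on $W$, and let $\delta=\deg(f|_{E_0})$.
Then $d=r\delta$ and $r^2E_0^2=dE_0^2$.
Since $E_0^2=-n\neq0$, we have $d=\delta^2$.

By (\ref{eq:par}), the restriction $H^1(S,\R)\to H^1(E_0,\R)$ is injective.
So $m$ is an eigenvalue of $f|_{E_0}$ on $H^1(E_0,\R)$.
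These eigenvalues have absolute value $\sqrt\delta$.
Thus $\delta=m^2$ and $d=m^4$.

(3) By (2), $|m|\geq2$.
The map $q$ factors through a connected \'etale cover $S_m\to S$ of degree $|m|$.
As $\P^1$ is simply connected, a rational element of $\cD(S)$ has $|m|$ preimages in $\cD(S_m)$.
So it has at least two preimages under $f$.

Suppose that $f$ is holomorphic on a model $X$.
The finite set $\cC(X)$ is totally invariant by Lemmas \ref{lem:crit} and \ref{lem:finite}, so each of its elements has only one preimage.
Hence $X$ has no rational curves.
On a common resolution of $S$ and $X$, the pull-back of $\Theta$ is therefore exceptional over $X$.
This contradicts $\Theta^2=0$.
\end{proof}

\section{Entropy of endomorphisms on non-K\"ahler surfaces}

\begin{prop}\label{prop:entsm}
Let $X$ be a smooth surface with $b_1(X)$ odd, and let $f$ be an endomorphism of degree $d\geq1$.
Then $h_{\rm top}(f)=\log d$.
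\end{prop}
\begin{proof}
The inequality $h_{\rm top}(f)\geq\log d$ holds for any $C^1$ self-map of a closed oriented manifold \cite{MP}.
For the converse, fix a Hermitian form $\omega$ with $dd^c\omega=0$, which exists by Gauduchon's theorem.
Put $a_n=\int\omega\wedge(f^n)^*\omega$.

{\bf Step 1}.
Let $\cH$ be the real Bott--Chern cohomology of bidegree $(1,1)$, that is, $H^1$ of the sheaf of pluriharmonic functions.
The kernel of $\cH\to H^2(X,\R)$ is $H^1(X,\cO_X)/H^1(X,\R)$.
As $b_1$ is odd, this kernel is a line $\R\tau$, and the intersection form is negative definite on $\cH/\R\tau$ \cite[IV.2]{BHPV}.

Write $f^*\tau=m\tau$. We claim that $m$ is an integer dividing $d$.
If $a(X)=1$, we can take for $\tau$ the pull-back of an area form on the base of the algebraic reduction, since this class has square zero and pairs positively with $\omega$.
Then $m$ is the degree of the induced map of the base.
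If $a(X)=0$, then $X$ is of class VII and $H^1(X,\cO_X)\simeq H^1(X,\C)$.
Then $f^*$ acts by $m$ on $H^1(X,\Z)$, where $f_*f^*=d$.
This proves the claim.
The eigenvalues of $f^*$ on $\cH/\R\tau$ have absolute value $\sqrt d$.
So the spectral radius of $f^*$ on $\cH$ is at most $d$.

{\bf Step 2}.
We have $m\int f^*\omega\wedge\tau=d\int\omega\wedge\tau$.
So the linear form on $\cH$ given by $f^*\omega-(d/m)\omega$ vanishes on $\tau$.
It is therefore represented by a closed real $(1,1)$-form $\beta$.
By the duality between Bott--Chern and Aeppli cohomology \cite{schweitzer}, there is a smooth real $1$-form $\theta$ with
\[
f^*\omega=\frac dm\,\omega+\beta+({\rm d}\theta)^{1,1}.
\]
Pull this back by $f^n$ and integrate against $\omega$. Stokes' theorem gives
\[
a_{n+1}=\frac dm\,a_n+\int\omega\wedge(f^n)^*\beta-\int{\rm d}\omega\wedge(f^n)^*\theta.
\]
Fix $\varepsilon>0$.
The first integral is $O((d+\varepsilon)^n)$ by Step 1.
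The function $|(f^n)^*\theta|^2$ is bounded by a fixed multiple of the trace of $(f^n)^*\omega$, so the second integral is $O(\sqrt{a_n})$.
Hence $a_{n+1}\leq(d+\varepsilon)a_n+O((d+\varepsilon)^n)$.
Since $\varepsilon$ is arbitrary, $\limsup a_n^{1/n}\leq d$.

{\bf Step 3}.
Let $\Gamma_n\subset X^n$ be the image of $({\rm id},f,\dots,f^{n-1})$.
Gromov's inequality \cite{gromov} reads
\[
h_{\rm top}(f)\leq\limsup\frac1n\log\vol(\Gamma_n).
\]
It does not need $\omega$ to be K\"ahler: in coordinate balls $\omega$ is comparable to the Euclidean metric, so Lelong's inequality bounds the volume of $\Gamma_n$ in a small ball around any of its points from below, independently of $n$.
Now
\[
2\vol(\Gamma_n)=\sum_{0\leq i,j<n}\int(f^i)^*\omega\wedge(f^j)^*\omega=\sum_{0\leq i,j<n}d^{\min(i,j)}a_{|i-j|},
\]
and Step 2 gives $h_{\rm top}(f)\leq\log d$.
\end{proof}

\begin{prop}\label{prop:entIH}
Let $X$ be of Inoue--Hirzebruch type, and let $f$ be an endomorphism of degree $d\geq2$.
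Then $h_{\rm top}(f)=\log d$.
\end{prop}
\begin{proof}
Let $S$ be the Inoue--Hirzebruch surface from which $X$ is obtained, and let $D$ be the union of its curves.
By Proposition \ref{prop:IH}, the open subset $U=S\setminus D$ of $X$ is totally invariant, and $f|_U$ is a covering.
By (\ref{eq:IH}), the universal cover of $U$ is
\[
\{xv+yv'\in N\otimes\C\mid\im x>0\},
\]
with deck group $\Lambda=N\rtimes\langle A\rangle$, where $A(x,y)=(\lambda x,\lambda'y)$.

A lift $F$ of $f$ is an automorphism of this domain with $F\Lambda F^{-1}\subset\Lambda$.
By Liouville's theorem and injectivity, $F(x,y)=(\varphi(x),u(x)y+b(x))$.
Since $N$ is the kernel of $\Lambda\to H_1(\Lambda,\Q)$, we have $FNF^{-1}\subset N$.
So the derivative of $F$ is $N$-periodic.
The $x$-coordinates of the points of $N$ are dense in $\R$, hence $\varphi'$, $u$ and $b'$ are constant.
Thus $F$ is affine, and its linear part $L$ is triangular with $LN\subset N$.

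The matrix $LAL^{-1}$ is a power of $A$ with the same diagonal entries as $A$.
So $L$ commutes with $A$ and is diagonal.
The translation part $t$ of $F$ satisfies $(1-A)t\in N$.
Therefore
\[
F(x,y)=(lx+t_1,\,l'y+t_2),\qquad l,l',t_1,t_2\in\R,\qquad|ll'|=[N:LN]=d.
\]

The function $\psi=\im x\cdot|\im y|$ descends to $U$, and $\psi\circ f=d\psi$.
By Poincar\'e recurrence, every ergodic probability measure is carried by $X\setminus U$ or by the compact real threefold $M=\{\psi=0\}$.
The set $X\setminus U$ is a finite union of points and rational curves.
Some iterate $f^k$ maps each curve to itself with degree at most $d^k$, so the entropy on this set is at most $\log d$.

On $M$, use the $\Lambda$-invariant metric $|{\rm d}x|^2/(\im x)^2+(\im x)^2|{\rm d}y|^2$.
The Lyapunov exponents of $f|_M$ are $0,0,\log d$, so its entropy is at most $\log d$ by Ruelle's inequality.
It is at least $\log d$, because $f|_M$ is a covering of degree $d$.
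We conclude by the variational principle.
\end{proof}

\section{Proof of the main theorems}

The existence statements in Theorems \ref{thm:hol} and \ref{thm:mer} are proved in Section \ref{sec:ex}.

\begin{proof}[Proof of Theorem \ref{thm:mer}]
Let $S$ be a minimal smooth model of $X$.

{\bf (1)} Suppose $S$ has no rational curves.
Then $f$ is holomorphic on $S$, and $S$ is in the list by Theorem \ref{thm:FN}.

{\bf (2)} Suppose $S$ has a rational curve and $a(S)=1$.
Then $f$ is holomorphic on a Q-torus by Proposition \ref{prop:a1}.

{\bf (3)} Suppose $S$ has a rational curve and $a(S)=0$.
Then $S$ is a K3 surface or a surface of class VII with $b_2>0$.

(a) If $S$ is a K3 surface, let $Z$ be the contraction of all its curves.
Then $f$ is holomorphic on $Z$ by Lemma \ref{lem:crit}, and $Z$ is a Q-torus by Theorem \ref{thm:HP}.

(b) If $S$ is of class VII and the intersection matrix of its curves is negative definite, then $f$ is holomorphic on a surface of Inoue--Hirzebruch type by Proposition \ref{prop:IH}.

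(c) Otherwise this matrix is negative semi-definite and degenerate.
By Theorem \ref{thm:VII}(1), $S$ is an Enoki surface.
Proposition \ref{prop:enoki}, applied to $f$ and its iterates, gives the second alternative.
It also shows that the two alternatives exclude each other.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:hol}]
Let $f$ be a non-invertible endomorphism of $X$.
By Theorem \ref{thm:mer}, $f$ is holomorphic on a model $Z$ in the list.
In cases (1)--(4), we have $X\simeq Z$ by Lemma \ref{lem:unique}.
In case (5), $X$ is of Inoue--Hirzebruch type by Proposition \ref{prop:IH}(3).
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:ent}]
The resolutions of $X$ have odd $b_1$.
If $X$ is smooth, we apply Proposition \ref{prop:entsm}.
If $\deg f=1$, then $f$ is an automorphism by Lemma \ref{lem:finite}.
It is a factor of its lift to the minimal resolution, which has entropy zero by the same proposition.
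Finally, let $X$ be singular and $\deg f\geq2$.
Q-tori have K\"ahler resolutions, so $X$ is of Inoue--Hirzebruch type by Theorem \ref{thm:hol}, and Proposition \ref{prop:entIH} applies.
\end{proof}

\section{Examples}\label{sec:ex}

\begin{prop}
Every surface listed in Theorem \ref{thm:hol} has a non-invertible endomorphism.
Every parabolic Inoue surface has a meromorphic self-map of degree $m^4$ for each $m\geq2$.
\end{prop}

Cases (2), (3) and (4) are contained in Theorem \ref{thm:FN}.
For the Inoue surfaces with curves we use monomial maps (cf.\ \cite{FN}).

Let $X=T/G$ be a Q-torus, and write $g(x)=L_gx+t_g$ for $g\in G$.
Choose $x_0\in T$ with $|G|x_0=\sum_{h\in G}t_h$.
From $t_{gh}=L_gt_h+t_g$ we get $|G|(g(x_0)-x_0)=0$ for all $g$.
With $x_0$ as the origin, multiplication by $|G|+1$ therefore commutes with $G$.
It descends to a non-invertible endomorphism of $X$.

Let $X$ be of Inoue--Hirzebruch type.
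It is a contraction of $S'=U_{\Sigma'}/\langle A\rangle$, where $\Sigma'$ is an $A$-invariant subdivision of the fan in (\ref{eq:IH}).
The squaring map of $\T$ extends to a finite self-map of $U_{\Sigma'}$ that commutes with $A$.
It induces an endomorphism of $S'$ of degree $4$, under which every curve is totally invariant.
So $\cC(X)$ is totally invariant, and the map is holomorphic on $X$ by Lemma \ref{lem:crit}.

Finally, let $S$ be the parabolic Inoue surface (\ref{eq:par}), and let $m\geq2$.
Put $k=nm(m-1)/2$ and
\[
h(z,w)=(z^m,\,z^kw^{m^2}).
\]
Since $\gamma^m(z,w)=(\alpha^mz,\alpha^kz^{nm}w)$, we have $h\gamma=\gamma^mh$.
The linear map of $N$ induced by $h$ preserves the ray through $(0,1)$, and sends the ray through $(1,s)$ to the ray through $(1,ms+k/m)$.
Let $\Sigma'$ be the subdivision of $\Sigma$ by the rays through $(1,s)$ for $s\in m^{-2}\Z$.
It is $\gamma$-invariant, and each of its cones is mapped into a cone of $\Sigma$.
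So $h$ induces a holomorphic map from the model $\T_{\Sigma'}/\langle\gamma\rangle$ of $S$ to $S$.
On the dense open set $\T/\langle\gamma\rangle$, it is the composite
\[
\T/\langle\gamma\rangle\longrightarrow\T/\langle\gamma^m\rangle\longrightarrow\T/\langle\gamma\rangle
\]
of maps of degrees $m^3$ and $m$.
This gives a meromorphic self-map of $S$ of degree $m^4$. \qed

\begin{thebibliography}{99}

\bibitem{BHPV} W.~Barth, K.~Hulek, C.~Peters, A.~Van de Ven, \emph{Compact complex surfaces}, 2nd ed., Springer, 2004.

\bibitem{cantat} S.~Cantat, \emph{Dynamique des automorphismes des surfaces projectives complexes}, C. R. Acad. Sci. Paris S\'er. I Math. 328 (1999), 901--906.

\bibitem{dl84} G.~Dloussky, \emph{Structure des surfaces de Kato}, M\'em. Soc. Math. France 14 (1984).

\bibitem{dl88} G.~Dloussky, \emph{Une construction \'el\'ementaire des surfaces d'Inoue--Hirzebruch}, Math. Ann. 280 (1988), 663--682.

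\bibitem{dl06} G.~Dloussky, \emph{On surfaces of class VII$_0^+$ with numerically anticanonical divisor}, Amer. J. Math. 128 (2006), 639--670.

\bibitem{enoki} I.~Enoki, \emph{Surfaces of class VII$_0$ with curves}, Tohoku Math. J. 33 (1981), 453--492.

\bibitem{favre} C.~Favre, \emph{Holomorphic self-maps of singular rational surfaces}, Publ. Mat. 54 (2010), 389--432.

\bibitem{FN} Y.~Fujimoto, N.~Nakayama, \emph{Compact complex surfaces admitting non-trivial surjective endomorphisms}, Tohoku Math. J. 57 (2005), 395--426.

\bibitem{gromov} M.~Gromov, \emph{On the entropy of holomorphic maps}, Enseign. Math. 49 (2003), 217--235.

\bibitem{HP} A.~H\"oring, T.~Peternell, \emph{Non-algebraic compact K\"ahler threefolds admitting endomorphisms}, Sci. China Math. 54 (2011), 1635--1664. Statements are cited from arXiv:0907.3558.

\bibitem{inoue} M.~Inoue, \emph{On surfaces of class VII$_0$}, Invent. Math. 24 (1974), 269--310.

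\bibitem{KM} J.~Koll\'ar, S.~Mori, \emph{Birational geometry of algebraic varieties}, Cambridge Univ. Press, 1998.

\bibitem{MY} Y.~Matsuzawa, S.~Yoshikawa, \emph{Int-amplified endomorphisms on normal projective surfaces}, arXiv preprint, 2019.

\bibitem{MP} M.~Misiurewicz, F.~Przytycki, \emph{Topological entropy and degree of smooth mappings}, Bull. Acad. Polon. Sci. 25 (1977), 573--574.

\bibitem{nakamura} I.~Nakamura, \emph{On surfaces of class VII$_0$ with curves}, Invent. Math. 78 (1984), 393--443; \emph{II}, Tohoku Math. J. 42 (1990), 475--516.

\bibitem{nak02} N.~Nakayama, \emph{Ruled surfaces with non-trivial surjective endomorphisms}, Kyushu J. Math. 56 (2002), 433--446.

\bibitem{nakA} N.~Nakayama, \emph{On normal Moishezon surfaces admitting non-isomorphic surjective endomorphisms}, RIMS preprint, 2020.

\bibitem{nakB} N.~Nakayama, \emph{On the structure of normal projective surfaces admitting non-isomorphic surjective endomorphisms}, preprint RIMS-1934, 2020.

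\bibitem{nakC} N.~Nakayama, \emph{Outstanding problems on normal projective surfaces admitting non-isomorphic surjective endomorphisms}, preprint RIMS-1943, 2021.

\bibitem{nak23} N.~Nakayama, \emph{Singularity of normal complex analytic surfaces admitting non-isomorphic finite surjective endomorphisms}, Osaka J. Math. 60 (2023), 403--489.

\bibitem{oda} T.~Oda, \emph{Convex bodies and algebraic geometry}, Springer, 1988.

\bibitem{gss} OpenAI, \emph{Global spherical shells on minimal surfaces of class VII}, preprint, 2026, github.com/openai/math.

\bibitem{schweitzer} M.~Schweitzer, \emph{Autour de la cohomologie de Bott--Chern}, arXiv:0709.3528.

\bibitem{wahl} J.~Wahl, \emph{A characteristic number for links of surface singularities}, J. Amer. Math. Soc. 3 (1990), 625--637.

\bibitem{yomdin} Y.~Yomdin, \emph{Volume growth and entropy}, Israel J. Math. 57 (1987), 285--300.

\end{thebibliography}

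\end{document}
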